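\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}:}

\numberwithin{equation}{section}

\begin{document}

\title[Isomorphisms between the pieces of a partition of the line]{Where the pieces of a partition of the real line can be isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ervin proved that two complementary subsets of $\R$ always fail to be order-isomorphic on some open interval. We show that if both sets are dense, they fail to be isomorphic on all but countably many open intervals, and we determine exactly which families of exceptional intervals occur. Without density, there is still a point $x$ such that isomorphism fails on every interval beginning at $x$, or on every interval ending at $x$. For partitions of $\R$ into any number of dense pieces, we give a necessary and sufficient condition for a prescribed system of isomorphisms to be realizable on every interval. We deduce that, for isomorphisms between unions of pieces of a countable partition, Ervin's theorem is the only nontrivial obstruction.
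\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\R = A \cup B$ is a partition of the real line into two suborders. Define the \emph{spectrum} of the partition to be the family
\[
\cS(A,B) = \{ I : I \text{ is an open interval and } A \cap I \cong B \cap I \},
\]
where $\cong$ denotes order-isomorphism. Following Ervin \cite{Ervin}, call two sets of reals \emph{everywhere isomorphic} if their intersections with each open interval are isomorphic. The main theorem of \cite{Ervin} says that complementary sets are never everywhere isomorphic. In other words, every spectrum omits at least one interval.

This is a fact about order and completeness together. Menu \cite{Menu} and van Mill \cite{vM82} split $\R$ into two homeomorphic, topologically homogeneous sets, and Ervin split the irrationals into two everywhere isomorphic sets \cite[Theorem 2]{Ervin}. Our purpose is to find the full strength of the obstruction in $\R$. We ask how many intervals a spectrum must omit, and which other systems of isomorphisms are ruled out when there are more pieces.

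The essential case of Ervin's theorem is the one in which $A$ and $B$ are both dense, since otherwise some interval misses one of them. In this case we can describe the possible spectra completely. A family $\cF$ of open intervals is \emph{laminar} if any two of its members are disjoint or nested. A \emph{shift} of a member $K \in \cF$ is an automorphism $f$ of $K$, with $f(x) > x$ for all $x \in K$, such that $I \mapsto f[I]$ permutes the members of $\cF$ properly contained in $K$, and $f[I] \cap I = \emptyset$ for each of these members.

\begin{thm}\label{thm1}
A family $\cF$ of open intervals is the spectrum of a partition of $\R$ into two dense sets if and only if $\cF$ is laminar and each of its members has a shift. Every such family is countable.

In particular, if $\R = A \cup B$ is a partition into dense sets, then $A \cap I \not\cong B \cap I$ for all but countably many open intervals $I$.
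\end{thm}

For instance, a dense and codense set cannot be isomorphic to its complement on both $(0,2)$ and $(1,3)$. On the other hand, we will see that its spectrum can have a member inside every open interval.

If density is dropped, a spectrum need be neither countable nor laminar. The next theorem says what remains true.

\begin{thm}\label{thm2} \
\begin{enumerate}
\item[(a)] For every partition $\R = A \cup B$ there is an open interval $J$ such that either only countably many points of $J$ are left endpoints of members of $\cS(A,B)$, or only countably many are right endpoints.
\item[(b)] Let $E \subseteq \R$. There is a partition $\R = A \cup B$ such that $(a,b) \in \cS(A,B)$ for all $a<b$ in $E$ if and only if $E$ is nowhere dense.
\end{enumerate}
\end{thm}

By (a), the interval in Ervin's theorem can be taken to have any prescribed length, or to be a ray. Both alternatives in (a) are needed: if $A$ is the union of the intervals $(2n,2n+1]$, $n \in \Z$, then every ray $(a,\infty)$ is in the spectrum, and for the mirror image every ray $(-\infty,b)$ is.

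We turn to partitions with more pieces, which we view as colorings $\chi : \R \to C$. A coloring is \emph{dense} if every color in $C$ occurs in every open interval. Two colorings $\chi, \chi'$ are \emph{everywhere isomorphic} if each open interval $I$ has an automorphism $f$ with $\chi'(f(x)) = \chi(x)$ for all $x \in I$. Given functions $\pi, \pi'$ with domain $C$, we may require that $\pi \circ \chi$ and $\pi' \circ \chi$ be everywhere isomorphic. For characteristic functions, this asks that two unions of pieces be everywhere isomorphic. For general $\pi, \pi'$, it asks that several such isomorphisms be witnessed by one map. We determine which systems of requirements can be met.

\begin{thm}\label{thm3}
Let $C$ be a nonempty set and $\Pi$ a set of functions with domain $C$, both of size at most $\cont$. Let $\sim$ be an equivalence relation on $\Pi$. There is a dense coloring $\chi : \R \to C$ such that $\pi \circ \chi$ and $\pi' \circ \chi$ are everywhere isomorphic whenever $\pi \sim \pi'$ if and only if the following conditions hold.
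\begin{enumerate}
\item[(i)] Equivalent functions have the same range.
\item[(ii)] Whenever $m \geq 1$ and $\pi_1 \sim \pi_1', \ldots, \pi_m \sim \pi_m'$, there are $c_1, \ldots, c_{m+1} \in C$ with $c_{m+1} = c_1$ and $\pi_i(c_i) = \pi_i'(c_{i+1})$ for $1 \leq i \leq m$.
\end{enumerate}
\end{thm}

Ervin's theorem is the failure of (ii), with $m=1$, for the identity and the transposition of $\{0,1\}$. When only unions of pieces are compared, nothing else can go wrong, and the failures of isomorphism can be prescribed as well. For $S \subseteq C$ write $A_S = \chi^{-1}[S]$ and $S^c = C \setminus S$.

\begin{thm}\label{thm4}
Let $C$ be a nonempty countable set and $\sim$ an equivalence relation on its nonempty proper subsets. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a dense coloring $\chi : \R \to C$ for which $A_S$ and $A_T$ are everywhere isomorphic exactly when $S \sim T$.
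\item[(b)] $S \sim T$ implies $S^c \sim T^c$, and there is no $S$ with $S \sim S^c$.
\item[(c)] There is a dense coloring $\chi : \R \to C$ such that, for all open intervals $I$ and $J$, we have $A_S \cap I \cong A_T \cap J$ exactly when $S \sim T$.
\end{enumerate}
\end{thm}

For example, if $n$ is odd, there is a partition into $n$ pieces in which all nonempty unions of fewer than $n/2$ pieces are everywhere isomorphic. The three-set partition conjectured in \cite{Ervin} is the smallest nontrivial instance. One problem that our results leave open is the following.

\begin{ques}
Which families of intervals are spectra of two-set partitions of $\R$ when the sets are not required to be dense?
\end{ques}

Throughout, open intervals are nonempty and may be unbounded, isomorphisms and automorphisms preserve order, and finite sets count as countable. We work in ZFC. We often use the fact that an isomorphism between dense subsets of open intervals $I$ and $J$ extends uniquely to an isomorphism of $I$ with $J$, which is a homeomorphism.

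\section{Proof of Theorem 1}

We start with a remark on shifts. If $f$ is a shift of $K \in \cF$, then
\begin{equation}\label{orbit}
\text{no } I \in \cF \text{ with } I \subsetneq K \text{ contains two points of the same $f$-orbit.}
\end{equation}
Otherwise $I$, being convex, would contain two consecutive points of the orbit. It follows that positive powers of shifts are shifts.

Suppose $\cF$ is laminar and each member has a shift. Given $K \in \cF$ with shift $f$, choose rationals $p,q \in K$ with $f(p) < q$. The members of $\cF$ containing $p$ and $q$ form a chain, and by \eqref{orbit} its least element is $K$. So $(p,q)$ determines $K$, and $\cF$ is countable.

Next we prove that the conditions are necessary. The device of comparing one map with an even iterate of another, by the intermediate value theorem, is Ervin's \cite[Section 2]{Ervin}. Let $\R = A \cup B$ be a partition into dense sets, with spectrum $\cS$. A \emph{swap} of an open interval $I$ is an automorphism $f$ of $I$ that interchanges $A \cap I$ and $B \cap I$ and satisfies $f(x) > x$ for all $x \in I$. Every $I \in \cS$ has a swap. Indeed, an isomorphism of $A \cap I$ with $B \cap I$ extends to an automorphism of $I$ interchanging the two sets. This has no fixed point, so it or its inverse is a swap.

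\step{Claim 1} $\cS$ is laminar, and every swap of a member of $\cS$ is a shift with respect to $\cS$.

\begin{proof}
Let $f$ be a swap of $K$, let $g$ be a swap of $I$, and let $N$ be even. For $x \in K \cap I$, the points $f(x)$ and $g^N(x)$ lie in different pieces of the partition. Hence $f - g^N$ has constant sign on $K \cap I$.

If $K$ and $I$ are neither disjoint nor nested, we may assume that $K = (a,b)$ and $I = (a',b')$ with $a < a' < b < b'$. On $(a',b)$, the function $f - g^2$ tends to $f(a') - a' > 0$ at the left end and to $b - g^2(b) < 0$ at the right end. This is impossible, so $\cS$ is laminar.

Now let $I \subsetneq K$, and suppose that $x$ and $f(x)$ both lie in $I$. Since $g$ has no fixed point, the iterates $g^N(x)$ are unbounded to the right in $I$. Choose an even $N$ with $g^N(x) > f(x)$. Some endpoint $e$ of $I$ lies in $K$, and $f - g^N$ tends to $f(e) - e > 0$ there. This is again impossible, so $f[I] \cap I = \emptyset$.

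Finally, for any open interval $I \subseteq K$ we have $A \cap f[I] \cong B \cap I$ and $B \cap f[I] \cong A \cap I$. Thus $I \in \cS$ if and only if $f[I] \in \cS$.
\end{proof}

For the converse, fix a laminar family $\cF$ in which each member has a shift. We would like a partition for which these shifts are swaps. Arbitrarily chosen shifts may conflict with one another, so we first select a compatible system of them.

Let $f$ be a shift of $K \in \cF$. Some $d \in K$ lies in no member of $\cF$ properly contained in $K$. Otherwise, for $x \in K$, finitely many such members would cover $[x,f(x)]$. The maximal ones among them are disjoint, so a single one would contain $[x,f(x)]$, contrary to \eqref{orbit}. For such a point $d$, call $D = [d,f(d))$ a \emph{domain} for $f$. The intervals $f^m[D]$, $m \in \Z$, partition $K$. Each $f^m(d)$ has the same property as $d$, so each member of $\cF$ properly contained in $K$ lies within one of the $f^m[D]$. By replacing $f$ with $f^{2N}$ and $d$ with $f^{-N}(d)$ for large $N$, we can make any finitely many of these members lie in the domain itself.

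\step{Claim 2} There are a subfamily $\cG \subseteq \cF$ and, for each $K \in \cG$, a shift $f_K$ with a domain $D_K$, such that:
\begin{enumerate}
\item[(a)] if $L, K \in \cG$ and $L \subsetneq K$, then $L \subseteq D_K$;
\item[(b)] each member of $\cF$ is taken to a member of $\cG$ by finitely many \emph{moves} $I \mapsto f_K^m[I]$, where $K \in \cG$, $I \subsetneq K$, and $m \in \Z$.
\end{enumerate}

\begin{proof}
Enumerate $\cF$ and treat its members in turn, maintaining a finite family $\cG$ that satisfies (a). Let $I$ be the next member. Say that $K \in \cG$ \emph{obstructs} $I$ if $I \subsetneq K$ and $I \not\subseteq D_K$. The obstructing intervals form a finite chain. If it is nonempty, let $K$ be its largest element, and move $I$ to an interval $I' = f_K^m[I] \subseteq D_K$. An interval obstructing $I'$ meets $K$ and differs from $K$, and by (a) it does not properly contain $K$. So it is properly contained in $K$.

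After finitely many moves we therefore reach an unobstructed interval $I^* \in \cF$. If $I^*$ is not yet in $\cG$, add it, with a shift whose domain contains all current members of $\cG$ that are properly contained in $I^*$. This preserves (a). The union of these finite families is as required.
\end{proof}

Form a graph on $\R$ by joining $x$ to $f_K(x)$ with an edge labeled $K$, for all $K \in \cG$ and $x \in K$. Its components are countable. By grouping consecutive edges with the same label, we write a path between distinct points as a sequence of steps
\begin{equation}\label{path}
x_0, x_1, \ldots, x_r, \qquad x_i = f_{L_i}^{m_i}(x_{i-1}), \quad m_i \neq 0, \quad L_i \neq L_{i+1}.
\end{equation}
The labels $L_i$ and $L_{i+1}$ share the point $x_i$, so they are nested. No $L_i$ contains both $L_{i-1}$ and $L_{i+1}$. For then, by (a), $D_{L_i}$ would contain $x_{i-1}$ and $x_i$, which are distinct points of one $f_{L_i}$-orbit.

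This has two consequences. First, the graph is a forest. A cycle cannot have just one label, since nonzero powers of shifts have no fixed points. In any other cycle we can group the edges cyclically, and a maximal label would contain both of its neighbors. Second, in a path \eqref{path} one label contains all the others, by laminarity and the connectedness of their union, and this largest label can occur only as $L_1$ or $L_r$.

Call a partition $\R = A \cup B$ \emph{proper} if each edge joins a point of $A$ to a point of $B$. For a proper partition each $f_K$ is a swap. So the spectrum contains $\cG$ and is invariant under moves, and by (b) it contains $\cF$. The next claim will let us keep all other intervals out of it.

\step{Claim 3} Let $\cS$ be the spectrum of a proper partition into dense sets. If $x \neq y$ lie in the same component, then $\cS$ has a least member containing $x$ and $y$, and this member belongs to $\cF$.

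\begin{proof}
We use induction on the number $r$ of steps in the path \eqref{path} from $x$ to $y$. Reversing the path if necessary, assume that the largest label is $K = L_1$. By Claim 1, $f = f_K$ is a shift with respect to $\cS$, so \eqref{orbit} applies to $\cS$. If $r = 1$, this already shows that $K$ is the required member.

Suppose $r > 1$. Let $u = x_1$. Let $v = x_{r-1}$ if $L_r = K$, and $v = x_r$ otherwise. Then $u = f^k(x)$ and $v = f^l(y)$ for some $k,l \in \Z$. The path from $u$ to $v$ has at least one and fewer than $r$ steps, and its largest label is properly contained in $K$. By induction there is a least $I \in \cS$ containing $u$ and $v$, and we have $I \in \cF$ and $I \subsetneq K$.

If $k = l$, then $f^{-k}[I] \in \cF$ is the least member of $\cS$ containing $x$ and $y$. If $k \neq l$, we show that the least member is $K$. Suppose that $J \in \cS$ contains $x$ and $y$ and that $J \subsetneq K$. Both $f^{-k}[I]$ and $f^{-l}[I]$ meet $J$, so by laminarity one of these three intervals contains the other two. It then contains $f^{-k}(u)$ and $f^{-l}(u)$, contrary to \eqref{orbit}.
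\end{proof}

We finish with a diagonalization of the kind introduced by Sierpi\'nski (see \cite{DM, vM92}). Each component is a tree, so it can be divided properly between $A$ and $B$, with any one of its points placed on the side we wish. First divide countably many components so that both $A$ and $B$ meet every interval with rational endpoints.

Now list, in a sequence of length at most $\cont$, all pairs $(J,h)$ such that $h$ is an automorphism of the open interval $J$ and, for every $x \in J$, the points $x$ and $h(x)$ lie in different components. When we come to $(J,h)$, fewer than $\cont$ points have been placed. Choose $x \in J$ such that neither $x$ nor $h(x)$ has been placed, and divide their two components so that both points go into $A$. At the end, divide the remaining components properly in any way.

We obtain a proper partition into dense sets, whose spectrum $\cS$ contains $\cF$. Suppose $J \in \cS \setminus \cF$, and let $h$ be a swap of $J$. By Claim 1, for each $x \in J$ the least member of $\cS$ containing $x$ and $h(x)$ is $J$. By Claim 3, these two points lie in different components. So $(J,h)$ was listed, and $x, h(x) \in A$ for some $x$. This is impossible for a swap. Hence $\cS = \cF$. \qed

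\medskip

Here is the example promised in the introduction. For $n \in \Z$ let $\theta_n(x) = n + \frac12 + \frac1\pi \arctan x$, a contraction of $\R$ onto $(n,n+1)$. Let $\cF$ consist of the intervals $\theta[\R]$, where $\theta$ is a finite, possibly empty, composition of the $\theta_n$. This family is laminar, and $\theta(x) \mapsto \theta(x+1)$ is a shift of $\theta[\R]$. For $k \geq 1$, the compositions of length $k$ give intervals of length at most $\pi^{1-k}$ that cover all but countably many reals. So $\cF$ is the spectrum of a partition into dense sets, and has a member inside every open interval.

\section{Proof of Theorem 2}

We begin with (a). Write $\cS = \cS(A,B)$. A \emph{block} is a maximal convex subset of $\R$ contained in $A$ or contained in $B$. If all blocks are singletons, then $A$ and $B$ are dense, and by Theorem \ref{thm1} we may take $J = \R$. Assume then that there is a nondegenerate block. If the interior of some nondegenerate block contains no left endpoint of a member of $\cS$, or no right endpoint, we may take it as $J$. So suppose toward a contradiction that the interior of each nondegenerate block contains endpoints of both kinds.

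If $I \in \cS$, then neither $A \cap I$ nor $B \cap I$ has a least element, since otherwise both would, and so would $I$. Let $P$ be a nondegenerate block, say $P \subseteq A$, and take $I = (a,b) \in \cS$ with $a$ interior to $P$. Since $I$ meets $B$, the point $v = \sup P$ lies in $I$. If $v$ belonged to $B$, it would be the least element of $B \cap I$. Hence $v \in P$. Using a right endpoint in the same way gives $\inf P \in P$. Thus every block is compact.

Keep $P$, $I$ and $v$ as above. As $(a,v]$ is an initial segment of $A \cap I$, there is an initial segment $Y$ of $B \cap I$ isomorphic to $(0,1]$. Suppose a block $[s,t] \subseteq A$, possibly a singleton, lies between two points of $Y$. By maximality of the block, $Y$ accumulates at $s$ from the left and at $t$ from the right. Then $Y$ has a Dedekind gap, which $(0,1]$ does not. So $Y$ lies in a single block. That block is to the right of $P$, and its least element belongs to $B \cap I$ and hence to $Y$. But $Y$ has no least element. This proves (a).

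For (b), suppose first that $E$ is dense in an open interval $J$ and that a partition as in (b) exists. Then $A$ and $B$ are dense in $J$, since each member of the spectrum meets both. Take $a<a'<b<b'$ in $E \cap J$. The intervals $(a,b)$ and $(a',b')$ contradict Theorem \ref{thm1}, applied in $J \cong \R$.

For the other direction we need two lemmas.

\step{Lemma 1} The closed interval $[0,1]$ can be partitioned into two isomorphic sets.

\begin{proof}
Let $\lambda$ be the order type of $\R$, and let $W$ be the $\omega$-sum $\lambda + \lambda + \cdots$. We construct six intervals, each divided into an $A$-part and a $B$-part, with the following order types.
\[
\begin{array}{c|cccccc}
 & L_0 & L_1 & L_2 & L_3 & L_4 & L_5 \\ \hline
\text{interval} & [0,1) & [0,1) & [0,1] & (0,1] & (0,1] & (0,1] \\
A\text{-part} & 1+\lambda & W & \omega+1 & W & \lambda+1 & 0 \\
B\text{-part} & 0 & 1+\lambda & W & \omega+1 & W & \lambda+1
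\end{array}
\]
The intervals $L_0$ and $L_5$ need no comment. For $L_1$, take $0 = t_0 < t_1 < \cdots$ converging to $1$, and assign $[t_0,t_1], (t_1,t_2], (t_2,t_3], \ldots$ alternately to $B$ and $A$. This divides $[0,1)$ into a $B$-part of type $1+\lambda$ and an $A$-part of type $\lambda$. Let $L_1$ be an $\omega$-sum of copies of this divided interval. To get $L_4$ from $L_1$, exchange $A$ and $B$, delete the left endpoint, and add a right endpoint belonging to $A$. In $L_2$ let the $A$-part be $\{t_0, t_1, \ldots\} \cup \{1\}$, and in $L_3$ let the $B$-part be $\{t_1, t_2, \ldots\} \cup \{1\}$.

The sum $L_0 + \cdots + L_5$ is isomorphic to $[0,1]$, and the last two rows of the table have the same sum.
\end{proof}

The second lemma comes from the proof of \cite[Theorem 2]{Ervin}. We give a short proof using a countable group of affine maps, a tool that also appears in \cite{Menu}.

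\step{Lemma 2} There is a partition $\R \setminus \Q = A' \cup B'$ such that each open interval has an automorphism that preserves $\Q$ and interchanges $A'$ and $B'$.

\begin{proof}
The group of maps $x \mapsto 2^k x + q$, with $k \in \Z$ and $q \in \Q$, acts freely on the irrationals. Choose a point $x$ in each orbit, and put $2^k x + q$ in $A'$ if $k$ is even and in $B'$ if $k$ is odd. Cut a given open interval into a $\Z$-sequence of compact intervals with rational endpoints. On each of these, use the automorphism with slope $2$ on the first third and slope $1/2$ on the rest.
\end{proof}

Let $E$ be nowhere dense. Run through the open intervals with rational endpoints, and whenever one is disjoint from the intervals chosen so far, choose in it a nondegenerate compact interval missing $E$. The chosen intervals are disjoint and have dense union. Collapsing each to a point gives a complete order without endpoints, in which one of the countably many collapsed points lies between any two points. By Cantor's characterization of $\Q$, there is thus a nondecreasing surjection $\rho : \R \to \R$ whose fibers over the rationals are the chosen intervals, and whose other fibers are singletons.

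Put $\rho^{-1}[A']$ in $A$ and $\rho^{-1}[B']$ in $B$, and divide each chosen interval between $A$ and $B$ as a copy of one fixed partition from Lemma 1. Let $a<b$ belong to $E$. Their fibers are singletons, so $(a,b) = \rho^{-1}[J]$ for $J = (\rho(a),\rho(b))$. Let $f$ be the automorphism of $J$ given by Lemma 2. For each $y \in J$ we have
\[
A \cap \rho^{-1}(y) \cong B \cap \rho^{-1}(f(y)).
\]
Together these isomorphisms give $A \cap (a,b) \cong B \cap (a,b)$. \qed

\section{Proof of Theorem 3}

Suppose first that $\chi$ exists. Condition (i) holds because $\chi$ is onto. To prove (ii), say that an isomorphism $f$ between open intervals has \emph{type} $(\pi,\pi')$ if $\pi'(\chi(f(x))) = \pi(\chi(x))$ for all $x$ in its domain. If $f,g,h$ have type $(\pi,\pi')$, then so does $f g^{-1} h$ on any interval where it is defined.

\step{Claim 4} Suppose $\pi \sim \pi'$, and $p<q$ are points at which $\pi \circ \chi$ and $\pi' \circ \chi$ differ. Then some map of type $(\pi,\pi')$ sends $(p,q)$ into a compact subinterval of $(p,q)$.

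\begin{proof}
Take automorphisms $e$ of $(p,q)$ and $f$ of $(-\infty,q)$, both of type $(\pi,\pi')$. By the choice of $p$ we have $f(p) \neq p$. On $(p,q)$, let $u = f$ if $f(p) > p$, and $u = e f^{-1} e$ if $f(p) < p$. In either case $u$ has type $(\pi,\pi')$ and maps $(p,q)$ onto $(p',q)$ for some $p' > p$. Symmetrically, there is a map $v$ of the same type from $(p,q)$ onto $(p,q')$ for some $q' < q$. Then $v e^{-1} u$ is as required.
\end{proof}

Consider pairs $\pi_i \sim \pi_i'$ as in (ii). A pair with $\pi_i = \pi_i'$ can be handled by setting $c_{i+1} = c_i$, so we may discard such pairs and assume that $\pi_i \neq \pi_i'$ for all $i$. As $\chi$ is dense, $\pi_i \circ \chi$ and $\pi_i' \circ \chi$ then differ on a dense set. By Claim 4 we can choose successively bounded open intervals $I_1 \supseteq \cdots \supseteq I_m$ and maps $\varphi_i$ of type $(\pi_i,\pi_i')$, such that $\varphi_i$ sends $I_i$ into a compact subinterval of $I_i$, and $\varphi_i[I_i] \subseteq I_{i+1}$ for $i<m$. The composition $\varphi_m \cdots \varphi_1$ sends $I_1$ into a compact subinterval of $I_1$, so it has a fixed point $x_1$. Set $x_{i+1} = \varphi_i(x_i)$. The colors $c_i = \chi(x_i)$ satisfy (ii).

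We now prove sufficiency. As in \cite[Section 3]{Ervin}, isomorphism everywhere will come from global isomorphism combined with homogeneity. Let $G$ be the group of maps $x \mapsto ax+b$ with $a,b \in \Q$ and $a>0$. Between any two open intervals there is an isomorphism $\psi$ that keeps each point in its $G$-orbit: cut both intervals along $\Z$-sequences of rationals, and interpolate linearly.

Write $[\pi]$ for the $\sim$-class of $\pi$. We will find automorphisms $h_\pi$ of $\R$, and for each class $t$ a $G$-invariant function $d_t$ on $\R$, such that
\begin{equation}\label{goal}
\pi \circ \chi = d_{[\pi]} \circ h_\pi \qquad \text{for all } \pi \in \Pi.
\end{equation}
This is enough. Given $\pi \sim \pi'$ and open intervals $I,J$, take $\psi : h_\pi[I] \to h_{\pi'}[J]$ as above. Then
\begin{equation}\label{iso}
h_{\pi'}^{-1} \psi h_\pi : I \to J \quad \text{is an isomorphism of type } (\pi,\pi').
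\end{equation}

To make \eqref{goal} solvable we choose the $h_\pi$ in general position. The inequality in the next lemma is modeled on the Schanuel-type condition for generic functions studied by Zilber \cite{Zilber} and Wilkie \cite{Wilkie}. We use the Kuratowski--Mycielski theorem \cite[Theorem 19.1]{Kechris}: if $X$ is a nonempty perfect Polish space and $N_n \subseteq X^n$ is meager for each $n \geq 1$, then there is a Cantor set in $X$ from which no $n$-tuple of distinct points belongs to $N_n$, for any $n$.

\step{Lemma 3} There is a set $H$ of $\cont$ automorphisms of $\R$ such that, for any $m$ distinct pairs $(h_1,x_1), \ldots, (h_m,x_m) \in H \times \R$, the field
\[
\Q(x_1, \ldots, x_m, h_1(x_1), \ldots, h_m(x_m))
\]
has transcendence degree at least $m$.

\begin{proof}
The $C^1$ functions $u : \R \to \R$ for which $u$ and $u'$ vanish at infinity form a separable Banach space under $\|u\|_\infty + \|u'\|_\infty$. Let $X$ be the set of maps $x \mapsto x + u(x)$ with $\|u'\|_\infty < 1$. These are automorphisms of $\R$, and $X$, topologized as an open subset of the Banach space, is a perfect Polish space.

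Fix the following data: integers $m,n \geq 1$; a function $j : \{1,\ldots,m\} \to \{1,\ldots,n\}$; compact intervals $Q_1, \ldots, Q_m$ with rational endpoints, such that $Q_i \cap Q_{i'} = \emptyset$ whenever $i \neq i'$ and $j(i) = j(i')$; and an algebraic set $V \subseteq \R^{2m}$, defined over $\Q$, of dimension less than $m$. Let $N$ be the set of $(g_1,\ldots,g_n) \in X^n$ such that
\[
(x_1, \ldots, x_m, g_{j(1)}(x_1), \ldots, g_{j(m)}(x_m)) \in V
\]
for some $x \in Q_1 \times \cdots \times Q_m$. By compactness, $N$ is closed.

We show that $N$ has empty interior. Choose compactly supported smooth functions $b_i$ with $b_i = 1$ on $Q_i$, and $b_i = 0$ on $Q_{i'}$ whenever $i' \neq i$ and $j(i') = j(i)$. Given $g \in X^n$ and a small vector $s \in \R^m$, define $g^s \in X^n$ by
\[
g_k^s = g_k + \sum_{j(i) = k} s_i b_i.
\]
Then $g^s_{j(i)} = g_{j(i)} + s_i$ on $Q_i$. So if $g^s \in N$, then $s$ lies in the image of $V$ under the $C^1$ map
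\[
(x,y) \mapsto (y_i - g_{j(i)}(x_i))_{1 \leq i \leq m}.
\]
Since $V$ is a finite union of smooth manifolds of dimension less than $m$ \cite{Whitney}, this image has measure zero in $\R^m$. Hence $g^s \notin N$ for arbitrarily small $s$.

There are countably many choices of data. By the Kuratowski--Mycielski theorem there is a Cantor set $H \subseteq X$ from which no tuple of distinct maps belongs to any of the sets $N$. A point of $\R^{2m}$ whose coordinates generate a field of transcendence degree less than $m$ lies in some $V$ as above. So if the lemma failed for some pairs $(h_i,x_i)$, we could list the distinct maps among the $h_i$, and take small intervals $Q_i$ around the $x_i$, to obtain such a tuple.
\end{proof}

Let $\Xi$ be the disjoint union of $C$ and a set $\Xi_0$ of size $\cont$. (The set $\Xi_0$ is for use in the next section.) Choose pairwise distinct members $h_\pi$ ($\pi \in \Pi$) and $g_\xi$ ($\xi \in \Xi$) of $H$. Let $M_\xi = g_\xi^{-1}[\Q]$, a dense subset of $\R$. A \emph{mark} at $x$ is a pair $(\xi,x)$ with $x \in M_\xi$.

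We encode \eqref{goal} in a bipartite multigraph $\Gamma$. Its vertices are the reals and the pairs $(t,O)$, where $t$ is a $\sim$-class and $O$ is a $G$-orbit. For each $(\pi,x) \in \Pi \times \R$ there is an edge, also denoted $(\pi,x)$, joining $x$ to $([\pi], G h_\pi(x))$. Two parallel edges count as a cycle.

\step{Claim 5} Each component of $\Gamma$ either is a tree with at most one mark, or has exactly one cycle and no marks.

\begin{proof}
Consider a finite connected subgraph with $v$ vertices and $e$ edges, together with $s$ marks at its vertices. Let $F$ be the field generated by its real vertices and by one point of $O$ for each of its vertices $(t,O)$. Then $F$ has transcendence degree at most $v$. It contains $x$ and $h_\pi(x)$ for each of the edges $(\pi,x)$, and it contains $x$ and $g_\xi(x)$ for each of the marks $(\xi,x)$. Lemma 3 gives $e + s \leq v$, that is,
\[
(e - v + 1) + s \leq 1.
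\]
The number $e-v+1$ is nonnegative. It is at least $1$ if the subgraph has a cycle, and at least $2$ if it has two. Any two cycles or marks in one component lie in a finite connected subgraph, so the claim follows.
\end{proof}

A \emph{labeling} of a subgraph assigns a color $\chi(x) \in C$ to each real vertex $x$, and to each vertex $(t,O)$ an element $d(t,O)$ of the common range of the functions in $t$, in such a way that
\[
\pi(\chi(x)) = d([\pi], G h_\pi(x))
\]
for each edge $(\pi,x)$ of the subgraph. A labeling of all of $\Gamma$ gives \eqref{goal}, with $d_t(y) = d(t,Gy)$.

By (i), any label at either end of an edge can be matched by a label at the other end. Working outward one edge at a time, we see that a labeling of a vertex or path in a tree component extends to that component, and that a labeling of a cycle extends to its component. Moreover, every cycle has a labeling. Write it as $x_1, w_1, x_2, \ldots, x_m, w_m, x_{m+1} = x_1$, where the edges at $w_i$ are $(\pi_i,x_i)$ and $(\pi_i',x_{i+1})$. Then $\pi_i \sim \pi_i'$. Take the $c_i$ from (ii), and label $x_i$ with $c_i$ and $w_i$ with $\pi_i(c_i)$. Thus every component has a labeling.

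By Claim 5, the sets $M_\xi$ are pairwise disjoint, and distinct points of their union lie in distinct tree components. We can therefore label $\Gamma$ so that, for each $c \in C$, all points of $M_c$ have color $c$. The resulting coloring is dense and satisfies \eqref{goal}. \qed

\section{Proof of Theorem 4}

Clearly (c) implies (a). Assume (a). An isomorphism $A_S \cap I \to A_T \cap I$ extends to an automorphism of $I$, which takes $A_{S^c} \cap I$ onto $A_{T^c} \cap I$. This gives the first part of (b), and the second part is Ervin's theorem, contained in Theorem \ref{thm1}. It remains to derive (c) from (b).

For nonempty proper subsets $S,T$ of $C$, with characteristic functions $1_S$ and $1_T$, consider the relation
\[
R(S,T) = \{ (1_S(c), 1_T(c)) : c \in C \} \subseteq \{0,1\}^2.
\]
It is the identity if $T = S$ and the transposition if $T = S^c$. In every other case it has at least three elements, because it projects onto $\{0,1\}$ in both coordinates. Call a relation with at least three elements \emph{large}. A large relation contains both a diagonal and an off-diagonal pair, and it contains the graph of a permutation. Hence a composition of relations $R(S,T)$ is large as soon as one of its factors is large.

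By (b), complementation divides the $\sim$-classes into pairs of distinct classes. Choose one class from each pair, and call the sets in the chosen classes \emph{positive}. No two positive sets are complementary, so $R(S,T)$ is large for distinct positive $S$ and $T$. Let $\Pi$ consist of the characteristic functions of the positive sets, with the equivalence relation induced by $\sim$.

Condition (i) of Theorem \ref{thm3} is clear. For positive sets $S_i \sim S_i'$, condition (ii) asks for $\varepsilon_1, \ldots, \varepsilon_m \in \{0,1\}$ with $(\varepsilon_i, \varepsilon_{i+1}) \in R(S_i', S_{i+1})$, the indices being read modulo $m$. Here $\varepsilon_i$ is the common value of $1_{S_i}(c_i)$ and $1_{S_i'}(c_{i+1})$. The composition of these $m$ relations is the identity or is large. In either case it contains a diagonal pair, so (ii) holds.

Form the graph $\Gamma$ of the previous section. Label the components meeting the sets $M_c$, $c \in C$, as we did there. However we label the rest, the coloring will be dense, and by \eqref{iso} we will have $A_S \cap I \cong A_T \cap J$ whenever $S \sim T$ are positive. The same maps work for $S^c$ and $T^c$, so this holds whenever $S \sim T$.

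We label the rest so that there are no other isomorphisms. List, in a sequence of length at most $\cont$, all triples $(S,T,\varphi)$ in which $S \not\sim T$ and $\varphi : I \to J$ is an isomorphism of open intervals. Since an isomorphism $A_S \cap I \to A_T \cap J$ would extend to such a $\varphi$, it suffices to arrange, for each triple, that
\begin{equation}\label{kill}
1_S(\chi(x)) \neq 1_T(\chi(\varphi(x))) \quad \text{for some } x \in I.
\end{equation}
We label at most two new components at each stage. The sets $M_\xi$, $\xi \in \Xi_0$, supply $\cont$ points of $I$ in distinct tree components, none of which was labeled at the outset. So we can choose $x \in I$ in a tree component that is still unlabeled. Let $y = \varphi(x)$.

If $y$ lies in another component, label that component if this has not been done, and then choose $\chi(x)$ to satisfy \eqref{kill}. If $y = x$, choose $\chi(x)$ in the symmetric difference of $S$ and $T$. In the remaining case there is a path
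\[
x = x_1, w_1, x_2, \ldots, w_m, x_{m+1} = y, \qquad m \geq 1,
\]
whose edges at $w_i$ are $(1_{S_i}, x_i)$ and $(1_{S_i'}, x_{i+1})$, for positive sets $S_i \sim S_i'$. The pairs $(1_S(\chi(x)), 1_T(\chi(y)))$ arising from labelings of this path are exactly the members of the composition, taken from left to right, of
\[
R(S,S_1), \ R(S_1',S_2), \ \ldots, \ R(S_{m-1}',S_m), \ R(S_m',T).
\]
Suppose this composition has no off-diagonal pair. Then no factor is large. For $i<m$ we have $S_i' \neq S_{i+1}$, since the two edges of the path at $x_{i+1}$ are distinct, and so $R(S_i',S_{i+1})$ is large. Hence $m = 1$, and the two factors are both the identity or both the transposition. That is, either $S = S_1$ and $T = S_1'$, or $S^c = S_1$ and $T^c = S_1'$. Both give $S \sim T$, a contradiction. So some labeling of the path satisfies \eqref{kill}.

In each case, extend the labeling to the component of $x$. When all triples have been treated, label the remaining components in any way. The resulting coloring satisfies (c). \qed

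\begin{center} * \qquad * \qquad *
\end{center}

We close with isomorphisms that respect the whole partition. Ervin remarks at the end of \cite[Section 2]{Ervin} that three pieces cannot be permuted cyclically by an automorphism of every interval. Theorem \ref{thm3} determines which groups of permutations are possible. Say that a coloring $\chi : \R \to C$ \emph{realizes} a permutation $\gamma$ of $C$ \emph{everywhere} if each open interval $I$ has an automorphism $f$ with $\chi(f(x)) = \gamma(\chi(x))$ for all $x \in I$.

\begin{cor}
Let $\Lambda$ be a group of permutations of a nonempty countable set $C$. Some dense coloring $\chi : \R \to C$ realizes every member of $\Lambda$ everywhere if and only if every member of $\Lambda$ has a fixed point.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm3} with $\Pi = \Lambda$ as a single class. A map $f$ has type $(\pi,\pi')$ exactly when $\chi \circ f = (\pi')^{-1} \pi \circ \chi$ on its domain. Condition (i) is automatic, and (ii) says that each product $(\pi_m')^{-1} \pi_m \cdots (\pi_1')^{-1} \pi_1$ has a fixed point.
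\end{proof}

A transitive group on a finite set with at least two elements has a member without fixed points, since the average number of fixed points is $1$ and the identity has more. So for a finite partition of $\R$ into two or more dense pieces, the group of permutations realized everywhere is never transitive, even when the pieces are pairwise everywhere isomorphic. With countably infinitely many pieces, by contrast, a single coloring can realize everywhere all permutations of finite support.

\end{document}
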